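# The diffusion limit of a polytropic BGK equation: strong convergence for singular forces and a sharp Wasserstein rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the equation $\partial_t\rho=\Delta\rho^\gamma+\nabla\cdot(\rho\nabla(V+K*\rho))$ from a kinetic BGK equation, for finite-energy data and all $1<\gamma\le1+2/d$. The convergence is strong in the local energy space, and singular attractive interactions are allowed. For semiconvex potentials, every entropy solution stays within $O(\varepsilon)$ of the limit in the Wasserstein distance. This order is optimal, and it requires neither well-prepared data nor regularity of the limit.

## 1. Setting and results

### 1.1 The model

Let $d\ge1$ and $1<\gamma\le1+2/d$. A prime on an exponent denotes its conjugate. Put
$$n=\frac2{\gamma-1}-d\ge0,\qquad p=1+\frac2n\in(1,\infty],\qquad N=n+d+2=2\gamma',\qquad h(\rho)=\frac{\rho^\gamma}{\gamma-1}.$$
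For $0<\varepsilon\le1$ we consider, on $(0,T)\times\mathbb R^d\times\mathbb R^d$,
$$\varepsilon\partial_tf+v\cdot\nabla_xf-F\cdot\nabla_vf=\varepsilon^{-1}Q,\qquad Q=M[\rho]-f,\tag{1}$$
where $\rho=\int f\,dv$, $F=F[\rho]=\nabla V+\nabla K*\rho$, and
$$M[\rho](v)=c\,\big(2h'(\rho)-|v|^2\big)_+^{n/2}.$$
The constant $c=c(d,\gamma)$ is fixed by $\int M[\rho]\,dv=\rho$. Then $\int v\otimes v\,M[\rho]\,dv=\rho^\gamma I$. For $n=0$, $M[\rho]$ is $c$ times the indicator of $\{|v|^2<2h'(\rho)\}$. Our range of $\gamma$ is the whole range in which this profile is nondecreasing in $\rho$. The expected limit is
$$\partial_t\rho=\Delta\rho^\gamma+\nabla\cdot(\rho F[\rho]).\tag{2}$$

For $n>0$ let $\Psi(z)=z^p/(2pc^{2/n})$. For $n=0$ let $\Psi=0$ on $[0,c]$ and $\Psi=+\infty$ on $(c,\infty)$. Define
$$H(f)=\tfrac12|v|^2f+\Psi(f),\qquad D=\int H(f)\,dv-h(\rho),\qquad \mathcal H=\iint H(f),\qquad \mathcal D=\int D\,dx,$$
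$$\mathcal U(\rho)=\int h(\rho),\qquad \mathcal V(\rho)=\int V\rho,\qquad \mathcal W(\rho)=\tfrac12\int\rho\,K*\rho,$$
$$\mathcal E=\mathcal H+\mathcal V+\mathcal W,\qquad \mathcal F=\mathcal U+\mathcal V+\mathcal W.$$
We write $j=\varepsilon^{-1}\int vf\,dv$. An *initial datum* is a probability density $f_0$ with $\iint\big(H(f_0)+(V+|x|^2)f_0\big)<\infty$.

**Definition.** Let $f\ge0$ satisfy $\operatorname{ess\,sup}_t\iint(H(f)+|x|^2f)<\infty$. It is an *entropy solution* if:

1. $\rho_t$ is a narrowly continuous curve of probability densities, starting from $\int f_0\,dv$, and $\partial_t\rho+\nabla\cdot j=0$.
2. $\mathcal E(f_t)+\varepsilon^{-2}\int_0^t\mathcal D\le\mathcal E(f_0)$ for a.e. $t$.
3. In distributions, with initial value $\beta(f_0)$,
$$\varepsilon\partial_t\beta(f)+v\cdot\nabla_x\beta(f)-\nabla_v\cdot(F\beta(f))=\varepsilon^{-1}\beta'(f)Q.\tag{3}$$

For a *weak* entropy solution we require $Ff\in L^1_{\rm loc}$ and (3) for $\beta(z)=z$. For a *renormalized* one we require (3) for all $\beta\in C^1([0,\infty))$ with $\beta(0)=0$ and $\beta'$ compactly supported.

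### 1.2 Previous results

The model follows Bouchut's construction [Bo]. Dolbeault, Markowich, Oelz and Schmeiser [DMOS] proved the limit for $K=0$ and data bounded by an equilibrium. Addala and Tayeb [AT] treated Poisson coupling for bounded data and a different class of equilibria, with an error estimate in dimension one.

The best result I know for unbounded data is that of Choi, Kim and Tse [CKT]. They assume $\gamma\le1+2/(d+2)$, that $K$ is bounded below, and the integrability conditions recalled in §1.4. They obtain convergence of $\rho^\varepsilon$ in $L^a$ for $a<\gamma$ and of $f^\varepsilon$ in $L^1_{\rm loc}$, without a rate.

Rates are known for related models.

- Choi and Tse [CT] obtain Wasserstein rates for the Vlasov–Fokker–Planck equation, where $\gamma=1$.
- Bouin, Dolbeault and Mellet [BDM] derive the porous medium equation from a force-free nonlinear Fokker–Planck equation. Their compactness theorem needs data below an equilibrium. Their quantitative method works on the torus, for well-prepared data and limits with $D^2\rho^{\gamma-1}$ and $\partial_t\nabla\rho^{\gamma-1}$ bounded.

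### 1.3 Main theorems

Put $q_0=\max\{1,\gamma'/2\}$. We use the following hypotheses.

**(V)** $V\ge0$ is locally Lipschitz.

**(K1)** $K\in W^{1,1}_{\rm loc}$ is even, and for some $R>0$ and $q\in[1,q_0]$,
$$\mathbf 1_{B_R}\nabla K\in L^q,\qquad \mathbf 1_{B_R^c}\nabla K\in L^{q_0}+L^\infty,\qquad \frac1q<\frac2{\gamma'}+\frac1d.$$
Define $r\in(1,\infty)$ by $1/r=1/q-1/\gamma'$.

**(K2)** There are $\theta\in[0,1)$ and $C$ such that $\mathcal W(\rho)\ge-\theta\,\mathcal U(\rho)-C(1+\int|x|\rho)$ for all probability densities $\rho\in L^\gamma$ with finite second moment.

**Theorem 1 (strong convergence).** Assume (V), (K1) and (K2). Let $f^\varepsilon$ be renormalized entropy solutions. If $r>p'$, they may instead be weak entropy solutions. Suppose that $\sup_\varepsilon\mathcal E(f_0^\varepsilon)<\infty$ and $\rho_0^\varepsilon\to\rho_0$ narrowly. If $K$ is not bounded below, suppose also that $\sup_\varepsilon\int|x|^2\rho^\varepsilon_0<\infty$. Then every sequence $\varepsilon\to0$ has a subsequence along which the following hold.

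(a) $\rho^\varepsilon_t\to\rho_t$ narrowly for every $t$, and $f^\varepsilon\to M[\rho]$ in $L^1((0,T)\times\mathbb R^{2d})$.

(b) For every ball $B$,
$$\int_0^T\!\!\int_B\Big(|\rho^\varepsilon-\rho|^\gamma+\int\big(|v|^2|f^\varepsilon-M[\rho]|+|\Psi(f^\varepsilon)-\Psi(M[\rho])|\big)dv\Big)dx\,dt\to0.$$
If $|\nabla V|\le C(1+V)$, one may take $B=\mathbb R^d$.

(c) Both $\nabla\rho^\gamma$ and $\rho F[\rho]$ belong to $L^2(0,T;L^1_{\rm loc})$, and $\rho$ solves (2) with datum $\rho_0$. For every $t$,
$$\mathcal F(\rho_t)+\frac12\int_0^t\!\!\int\frac{|\nabla\rho^\gamma+\rho F[\rho]|^2}{\rho}\le\liminf\mathcal E(f_0^\varepsilon).$$

For the rate we assume instead:

**(S)** $V,K\ge0$, $K$ is even, $V-\lambda_V|x|^2/2$ and $K-\lambda_K|x|^2/2$ are convex for some $\lambda_V,\lambda_K\in\mathbb R$, and
$$(1+|x|)|\nabla V|\le C(1+|x|^2+V),\qquad|\nabla K|\le C(1+|x|).$$

Put $\lambda=\lambda_V+\min\{\lambda_K,0\}$ and $\lambda^-=\max\{-\lambda,0\}$. Then $\mathcal F$ is nonnegative, lower semicontinuous and $\lambda$-convex along generalized geodesics of $(\mathcal P_2(\mathbb R^d),W_2)$ [AGS, §9.3]. By [AGS, Theorem 11.2.1] it generates a semigroup $S_t$ on $\mathcal P_2$, the usual gradient-flow solution of (2). The map $S_t$ is $e^{-\lambda t}$-Lipschitz. Each orbit $\varrho_s$ satisfies $\frac d{ds}\mathcal F(\varrho_s)=-|\dot\varrho_s|^2$, where $|\dot\varrho_s|$ is the metric speed, and
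$$\frac d{ds}\frac12W_2^2(\varrho_s,\sigma)+\frac\lambda2W_2^2(\varrho_s,\sigma)\le\mathcal F(\sigma)-\mathcal F(\varrho_s)\qquad\text{whenever }\mathcal F(\sigma)<\infty.\tag{4}$$

**Theorem 2 (sharp rate).** Assume (S). There is a constant $C$, depending only on $d$ and $\gamma$, such that every entropy solution $f^\varepsilon$ and every $\varrho_0\in\mathcal P_2$ satisfy
$$W_2(\rho^\varepsilon_t,S_t\varrho_0)\le e^{-\lambda t}\,W_2(\rho_0^\varepsilon,\varrho_0)+C\,e^{\lambda^-t}\,\varepsilon\sqrt{\mathcal E(f^\varepsilon_0)}\qquad(0\le t\le T).$$
The order $\varepsilon\sqrt{\mathcal E(f_0^\varepsilon)}$ is optimal, even for $V=K=0$.

**Theorem 3 (existence).** Assume (V), (K1) and (K2), and fix $\varepsilon$, $T$ and an initial datum. If $r>p'$, a weak entropy solution exists. If $\rho\mapsto\nabla K*\rho$ is bounded from $L^1\cap L^\gamma$ to $W^{1,1}_{\rm loc}$, a renormalized entropy solution exists.

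### 1.4 What is new

| | [CKT] | This paper |
|---|---|---|
| Exponents | $\gamma\le1+\frac2{d+2}$ | $\gamma\le1+\frac2d$, endpoint included |
| Convergence of $\rho^\varepsilon$ | $L^a$, $a<\gamma$ | also $L^\gamma_{\rm loc}$ |
| Convergence of $f^\varepsilon$ | $L^1_{\rm loc}$ | $L^1$ and local energy space |
| Repulsive Coulomb, $d=3$ | $3/\sqrt5<\gamma\le7/5$ | $6/5<\gamma\le5/3$ |
| Attractive Newtonian, $d=3$ | excluded | $4/3<\gamma\le5/3$, and $\gamma=4/3$ with subcritical mass |
| Rate | none | sharp $O(\varepsilon)$ under (S) |

Theorem 2 allows vacuum, free boundaries and ill-prepared data, and it is uniform in time when $\lambda\ge0$. To my knowledge it is new even for the porous medium equation. No rate is claimed for kernels outside (S).

*Examples.* Let $K=\pm\kappa|x|^{-\alpha}$ with $\kappa>0$ and $0<\alpha\le d-2$. Then (K1) holds if $\gamma>2d/(2d-\alpha)$. For the attractive sign, the Hardy–Littlewood–Sobolev inequality gives $\iint\rho(x)\rho(y)|x-y|^{-\alpha}\le C_*\int\rho^{1+\alpha/d}$ for probability densities. So (K2) holds if $\gamma>1+\alpha/d$, or if $\gamma=1+\alpha/d$ and $\kappa C_*(\gamma-1)<2$. For $\alpha=d-2$ and the optimal $C_*$, the latter is the subcritical mass condition of [BCL].

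In $d=2$, both kernels $\pm\log|x|$ are admissible for all $1<\gamma\le2$. The second part of Theorem 3 applies to all these kernels, by the Young and Calderón–Zygmund inequalities. The first part applies to every even Lipschitz $K\ge0$.

*Comparison of hypotheses.* [CKT] assume $K\in L^{p_*}(B_{2R})$, $\nabla K\in L^{q_*}(B_{2R})$ and $\nabla K\in L^{r_*}(B_R^c)$, with
$$1/p_*<2/\gamma',\qquad1/r_*<\min\{1/p',2/\gamma'\},\qquad1/q_*\le1/r_*+1/\gamma'.$$
Their proof also uses evenness of $K$, the continuity equation, tightness of the data, and $|x||\nabla K|\le C(1+|K|)$. For radial $K$ the last bound is one of their stated hypotheses. It gives $\nabla K\in L^a(B_R)$ for $1\ge1/a>1/p_*+1/d$. Together these conditions imply (K1), (K2) and $r>p'$. So Theorem 1 contains their theorem, read with these conventions.

In §5.2 of the arXiv version of [CKT], convergence of $(\rho^\varepsilon)^\gamma$ in distributions is inferred from a.e. convergence. That argument does not exclude concentration. Theorem 1(b) supplies this step.

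*Method.* Theorem 1 rests on velocity averaging applied separately on each dyadic velocity shell. Averaging and renormalization were used for linear diffusion limits in [MT, EM]. Theorem 2 rests on a second-order version of (4), valid for all entropy solutions, which we combine with (4) by doubling the time variable with two different weights. The idea of differentiating $W_2^2$ twice comes from Carrillo, Choi and Tse [CCT], who treat damped Euler flows with Lipschitz velocity.

## 2. Three lemmas

The first estimate in part (b) below is a version of an inequality of Berthelin and Vasseur [BV].

**Lemma 4.** Let $f=f(v)\ge0$ have mass $\rho$ and $\int H(f)\,dv<\infty$. Write $M=M[\rho]$.

(a) $D\ge0$ and $|\int vf\,dv|^2\le2\rho D$.

(b) With $C=C(d,\gamma)$,
$$\int\Big(\tfrac12|v|^2|Q|+|\Psi(f)-\Psi(M)|\Big)dv\le D+C\sqrt{\rho^\gamma D},\qquad\int|v||Q|\,dv\le C\sqrt{\rho D}.$$

(c) For each $k>0$ there are $L_k,C_k$ such that, if $\rho\le k$, then $M\le L_k\mathbf 1_{|v|<L_k}$ and
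$$\int_{\{|v|>L_k\}\cup\{f>L_k\}}|v||Q|\,dv\le C_kD.$$

*Proof.* Assume $\rho>0$ and put $\mu=h'(\rho)$. On $\mathbb R^d\times(0,\infty)$ let $e(v,z)=|v|^2/2+\Psi'(z)$, with $e=\infty$ for $z>c$ when $n=0$. Then $\int H(f)\,dv$ is the integral of $e$ over the subgraph of $f$. The subgraph of $M$ is $\{e<\mu\}$, whose measure is $\rho=\mathrm{const}\cdot\mu^{1/(\gamma-1)}$. Hence $\int H(M)\,dv=\int_0^\rho h'=h(\rho)$.

Let $S$ be the symmetric difference of the two subgraphs. They have equal measure, so
$$D=\int_S|e-\mu|\ge0.$$
Applying this inequality to the translate of $f$ with zero mean velocity gives (a).

For $0<\delta\le1$ we have $|\{|e-\mu|<\delta\mu\}|\le C\delta\rho$. Thus $\mu|S|\le C\delta\rho^\gamma+D/\delta$. If $D\le\rho^\gamma$, optimize in $\delta$. Otherwise use $|S|\le2\rho$. In both cases $\mu|S|\le C\sqrt{\rho^\gamma D}$. The first integral in (b) equals $\int_Se\le D+\mu|S|$. For the second,
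$$\Big(\int_S|v|\Big)^2\le2|S|\int_Se\le4\rho D+2\mu|S|^2\le C\rho D.$$

For (c), choose $L_k$ so that $e\ge2h'(k)$ whenever $|v|\ge L_k$ or $z\ge L_k/2$. If $|v|>L_k$ or $f(v)>L_k$, the fibre over $v$ of $S\cap\{e\ge2h'(k)\}$ has length at least $f/2\ge|Q|/2$. On that set $|v|\le\sqrt{2e}\le C_k(e-\mu)$. ∎

Since $M[\rho]$ is nondecreasing in $\rho$, we also have
$$\int|M[\rho]-M[\bar\rho]|\,dv=|\rho-\bar\rho|,\qquad\int|H(M[\rho])-H(M[\bar\rho])|\,dv=|h(\rho)-h(\bar\rho)|.\tag{5}$$
In the second identity, the differences of the two terms of $H$ have the same sign.

The next lemma follows the standard approach to velocity averaging [DLM, JV]. Fix a Schwartz function $\eta$ with $\hat\eta=1$ on $B_1$, and put $\eta_\delta=\delta^{-d}\eta(\cdot/\delta)$. Convolutions are in $x$, and $\langle g\rangle=\int g\,dw$.

**Lemma 5.** Let $1<b\le2$ and $\alpha\in\mathbb R$. Let $g\in L^1\cap L^b$ and $g_0,g_1\in L^1$ be functions of $(t,x,w)\in\mathbb R^{1+2d}$, supported in $\{|w|\le R_0\}$, with
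$$\alpha\partial_tg+w\cdot\nabla_xg=g_0+\nabla_w\cdot g_1.$$
For all $\delta>0$ and $L\ge1$ we can write $\langle g\rangle-\eta_\delta*\langle g\rangle=A_1+A_2$, where
$$\|A_1\|_b\le CL^{-1/b'}\|g\|_b,\qquad\|A_2\|_1\le CL^2\delta\,(\|g_0\|_1+\|g_1\|_1).$$
The constant depends only on $d,b,R_0$.

*Proof.* For $\ell>0$ put
$$\mathcal T_\ell g=\int_0^\infty\!\!\int\ell^{-1}e^{-s/\ell}g(t-\alpha s,x-sw,w)\,dw\,ds.$$
The equation gives $\langle g\rangle=\mathcal T_\ell g+\ell\,\mathcal T_\ell(g_0+\nabla_w\cdot g_1)$. Let $\delta_k=2^{-k}\delta$ and $\phi_k=\eta_{\delta_{k+1}}-\eta_{\delta_k}$. Then $\hat\phi_k$ vanishes for $|\xi|\le1/\delta_k$.

In the Fourier variables $(\omega,\xi)$ of $(t,x)$, $\mathcal T_\ell$ integrates $\hat g$ against $(1+i\ell(\alpha\omega+w\cdot\xi))^{-1}$. The $L^2(B_{R_0})$ norm of this function of $w$ is at most $C(\ell|\xi|)^{-1/2}$. Interpolating with the trivial $L^1$ bound,
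$$\|\phi_k*\mathcal T_\ell g\|_b\le C(\ell/\delta_k)^{-1/b'}\|g\|_b.$$
An integration by parts in $w$ replaces $\nabla_w\cdot g_1$ by $s\nabla_x\cdot g_1$ inside $\mathcal T_\ell$. Hence
$$\|\phi_k*\ell\,\mathcal T_\ell(g_0+\nabla_w\cdot g_1)\|_1\le C\ell\|g_0\|_1+C\ell^2\delta_k^{-1}\|g_1\|_1.$$
Take $\ell=2^{k/4}L\delta_k$ and sum over $k\ge0$. ∎

**Lemma 6.** Assume (K1). Let probability densities $\rho_k$ be bounded in $L^\gamma$ and converge narrowly to $\rho$. If $K$ is bounded below, then $\mathcal W(\rho)\le\liminf\mathcal W(\rho_k)$. If the second moments are bounded, then $\mathcal W(\rho_k)\to\mathcal W(\rho)\in\mathbb R$.

*Proof.* We have $\rho_k\otimes\rho_k\rightharpoonup\rho\otimes\rho$ weakly in $L^1$. So the energies converge for bounded kernels, and truncation gives the first claim.

For a standard mollifier $\vartheta$, the function $K*\vartheta$ is Lipschitz, and $|K-K*\vartheta|\le C(|x|^{1-d}\mathbf 1_{B_1})*|\nabla K|$. Since $0\le1/q-1/q_0<1/d$, Young's inequality gives $|K|\le K_1+C(1+|x|)$ with $K_1\in L^{q_0}$. Therefore
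$$\int\rho_k\,(|K|-2L)_+*\rho_k\le\|(K_1-L)_+\|_{q_0}\|\rho_k\|^2_{\min\{\gamma,2\}}+\frac CL\int(1+|x|^2)\rho_k.$$
This tends to zero as $L\to\infty$, uniformly in $k$. ∎

## 3. Proof of Theorem 1

We often omit the superscript $\varepsilon$. Put $b=\min\{p,2\}$.

In the renormalized case, let $\beta_L$ be smooth, equal to the identity on $[0,L]$ and constant on $[2L,\infty)$, with $0\le\beta_L'\le1$. In the weak case, let $\beta_L$ be the identity. If $n=0$, then $f\le c$ and $p'=1<r$, so we may and do work in the weak case.

### Step 1. Uniform bounds

Lemma 4(a) gives $\int|j|^2/\rho\le2\varepsilon^{-2}\mathcal D$. By the continuity equation and [AGS, Theorem 8.3.1],
$$W_2(\rho_s,\rho_t)\le\int_s^t(2\varepsilon^{-2}\mathcal D)^{1/2}.\tag{6}$$
The energy inequality, (K2), the bound $\mathcal U\le\mathcal H$ and (6) give
$$(1-\theta)\mathcal H(f_t)+\mathcal V(\rho_t)+\varepsilon^{-2}\int_0^t\mathcal D\le C+C\Big(\varepsilon^{-2}\int_0^t\mathcal D\Big)^{1/2}.$$
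If $K$ is bounded below, no moment bound is needed for this. Consequently
$$\mathcal H(f_t)+\mathcal V(\rho_t)\le C,\qquad\int_0^T\mathcal D\le C\varepsilon^2.\tag{7}$$
By Lemma 4(b),
$$\iiint\Big((|v|+|v|^2)|Q|+|\Psi(f)-\Psi(M[\rho])|\Big)\le C\varepsilon.\tag{8}$$
By Young's inequality, $\nabla K*\rho_t$ is bounded in $L^r+L^\infty$. So $F$ is bounded in $L^\infty_tL^r_{\rm loc}$.

By (6) and (7), the curves $\rho^\varepsilon$ are uniformly $\frac12$-Hölder in $W_2$. They are therefore tight, and a uniform bound on the initial second moments propagates. By Ascoli's theorem, along a subsequence $\rho_t^\varepsilon\to\rho_t$ narrowly for all $t$.

### Step 2. Convergence of the densities in $L^1$

Let $g=\varphi(t,x)\psi(v)\beta_{L_0}(f)$, with $\varphi\in C_c^\infty((0,T)\times\mathbb R^d)$ and $\psi\in C_c^\infty(\mathbb R^d\setminus\{0\})$. By (3), (7) and (8), $g$ satisfies the hypotheses of Lemma 5 with $\alpha=\varepsilon$ and with norms bounded uniformly in $\varepsilon$. Indeed, $F\beta_{L_0}(f)$ is bounded in $L^1_{\rm loc}$, because either $\beta_{L_0}$ is bounded or $r'<p$.

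Taking $L=\delta^{-1/4}$ shows that $\langle g\rangle-\eta_\delta*\langle g\rangle\to0$ in $L^1_{\rm loc}$ as $\delta\to0$, uniformly in $\varepsilon$. The $f^\varepsilon$ are tight and equi-integrable. So $\sup_\varepsilon\|\rho^\varepsilon-\langle g\rangle\|_1$ is as small as we wish for suitable $\varphi,\psi,L_0$. Hence $\rho^\varepsilon-\eta_\delta*\rho^\varepsilon\to0$ in $L^1_{\rm loc}$, uniformly in $\varepsilon$.

For fixed $\delta$, $\eta_\delta*\rho^\varepsilon\to\eta_\delta*\rho$ pointwise and boundedly. With tightness, this gives
$$\rho^\varepsilon\to\rho\quad\text{in }L^1((0,T)\times\mathbb R^d),\tag{9}$$
and a.e. along a subsequence. Since $\nabla K\in L^1+L^\infty$, also $F[\rho^\varepsilon]\to F[\rho]$ in $L^1_{\rm loc}$, and hence in $L^a_{\rm loc}$ for every $a<r$.

Steps 1 and 2 did not use $\varepsilon\to0$.

### Step 3. The energy does not concentrate

We show that for some $\kappa>0$, every ball $B$ and all $U\ge1$,
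$$\int_0^T\!\!\int_B\int_{|v|\ge U}|v|^2f^\varepsilon\le C_B\,(U^{-\kappa}+\varepsilon).\tag{10}$$

Choose smooth cutoffs with values in $[0,1]$ as follows:

- $\psi(w)$ is supported in $\{1/2<|w|<4\}$ and equals $1$ on $\{1\le|w|\le2\}$;
- $\phi(x)$ has compact support and equals $1$ on $B$;
- $\zeta(t)$ has compact support in $(0,T)$ and $\int|\zeta'|\le2$.

Let $\varphi=\zeta\phi$, $L\ge1$ and $\beta=\beta_{LU^n}$. Evaluating $f$ and $Q$ at $v=Uw$, put
$$g(t,x,w)=U^{d+2}\varphi\,\psi(w)\,\beta(f).$$
By (3), $g$ solves the equation of Lemma 5 with $\alpha=\varepsilon/U$, $g_1=U^d\varphi\psi F\beta(f)$ and
$$g_0=\varepsilon^{-1}U^{d+1}\varphi\psi\beta'(f)Q-U^d\varphi\,\nabla\psi\cdot F\beta(f)+U^{d+2}\psi\beta(f)(\alpha\partial_t\varphi+w\cdot\nabla\varphi).$$

By (7), $\|g(t)\|_1\le C$ and $\|g(t)\|_p\le CU^{2+d/p'}=CU^{N/p'}$. Interpolation gives $\|g\|_b\le CU^{N/b'}$.

Let $\rho_U=\int_{U/2<|v|<4U}\beta(f)\,dv$. Then $\|\rho_U(t)\|_1\le CU^{-2}$. In the weak case $\|\rho_U(t)\|_p\le CU^{d/p'}=CU^{N/p'-2}$. In the renormalized case $\|\rho_U(t)\|_\infty\le CLU^{N-2}$. In both cases interpolation gives $\|\rho_U(t)\|_{r'}\le CLU^{N/r-2}$. Using (8), we obtain
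$$\|g_0\|_1+\|g_1\|_1\le C+C\iint\varphi|F|\rho_U\le CLU^\omega,\qquad\omega=(N/r-2)_+.$$
Since $N/r-2=N/q-4$, the condition on $q$ in (K1) says exactly that $\omega<N/d$.

Let $\Omega_U=\{(t,x):2h'(\rho^\varepsilon)>U^2\}$. As $h'(\rho)^{N/2}$ is a multiple of $\rho^\gamma$, we have $|\Omega_U|\le CU^{-N}$. In particular $|\Omega_U|^{1/b'}\|g\|_b\le C$. Also $|\eta_\delta*\langle g\rangle|\le C\delta^{-d}$. Lemma 5 now yields
$$\int_{\Omega_U}\langle g\rangle\le C\big(\delta^{-d}U^{-N}+L^{-1/b'}+L^3\delta U^\omega\big).$$
In the renormalized case the truncation error is
$$U^2\iiint(f-\beta(f))\le U^2(LU^n)^{-2/n}\iiint f^p\le CL^{-2/n}.$$
Put $\nu=(N/d-\omega)/5>0$, $L=U^\nu$ and $\delta=U^{\nu-N/d}$. These four terms become $U^{-d\nu}$, $U^{-\nu/b'}$, $U^{-\nu}$ and $U^{-2\nu/n}$.

Outside $\Omega_U$ we have $f=|Q|$ for $|v|\ge U$. Letting $\zeta\uparrow1$, we conclude that
$$\int_0^T\!\!\int_B\int_{U\le|v|<2U}|v|^2f\le C_BU^{-\kappa}+\iiint_{U\le|v|<2U}|v|^2|Q|.$$
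Summing over $U,2U,4U,\dots$ and using (8) proves (10).

If $|\nabla V|\le C(1+V)$, then $\int|\nabla V|\rho_t\le C$ by (7). We may then let $\phi\uparrow1$ with bounded gradient, so (10) holds with $B=\mathbb R^d$.

On $\Omega_{2U}$, scaling gives $(\rho^\varepsilon)^\gamma\le C\int_{|v|\ge U}|v|^2M[\rho^\varepsilon]\,dv$. By (8) and (10),
$$\int_{\Omega_{2U}\cap((0,T)\times B)}(\rho^\varepsilon)^\gamma\le C_B(U^{-\kappa}+\varepsilon).$$
With (9), this gives $\rho^\varepsilon\to\rho$ in $L^\gamma((0,T)\times B)$. Then (5) and (8) prove (b). In particular $f^\varepsilon\to M[\rho]$ locally in measure. The masses agree, so Scheffé's lemma proves (a).

### Step 4. Identification of the flux

Fix an integer $k\ge1$ and take $L_k$ from Lemma 4(c). Let $\beta=\beta_{L_k}$. Let $\chi\in C_c^\infty(\mathbb R^d;[0,1])$ be radial and equal to $1$ on $B_{L_k}$. We compare
$$j^\varepsilon=-\varepsilon^{-1}\int vQ\,dv\qquad\text{with}\qquad J^\varepsilon=-\varepsilon^{-1}\int v\chi\beta'(f)Q\,dv.$$
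By Lemma 4(b) and (7), each is $\sqrt{\rho^\varepsilon}$ times a function bounded in $L^2$. Moreover $\sqrt{\rho^\varepsilon}\to\sqrt\rho$ in $L^2$. So along a subsequence they converge weakly in $L^1$, to $j$ and $J$, and $\iint|j|^2/\rho<\infty$. By Lemma 4(c),
$$\|\mathbf 1_{\{\rho^\varepsilon\le k\}}(J^\varepsilon-j^\varepsilon)\|_1\le C_k\varepsilon.$$
Since $\rho^\varepsilon\to\rho$ a.e., it follows that $J=j$ a.e. on $\{\rho<k\}$.

Multiply (3) by $v\chi(v)$, integrate in $v$, and let $\varepsilon\to0$. The product $F\beta(f)$ converges in $L^1_{\rm loc}$ by (a) and Step 2. By radial symmetry, the limit is
$$\nabla P_k(\rho)+R_k(\rho)F[\rho]=-J,$$
where
$$P_k(\rho)=\frac1d\int|v|^2\chi\,\beta(M[\rho])\,dv,\qquad R_k(\rho)=\frac1d\int\nabla\cdot(v\chi)\,\beta(M[\rho])\,dv.$$
In particular $\nabla P_k(\rho)\in L^1_{\rm loc}$. The function $P_k$ is nondecreasing, and on $[0,k]$ we have $P_k(\rho)=\rho^\gamma$ and $R_k(\rho)=\rho$. The Sobolev chain rule, applied to $\min\{P_k(\rho),k^\gamma\}$, gives
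$$\nabla\min\{\rho,k\}^\gamma=-\mathbf 1_{\{\rho<k\}}\,(j+\rho F[\rho]).\tag{11}$$
For a.e. $t$ this holds for all integers $k$. By a further truncation it then holds for all real $k>0$.

### Step 5. Removing the truncation

Fix such a time $t$ and put $\Lambda=(1+\|j_t\|_1)^{d/\gamma}$. Constants below may depend on the balls involved, but not on $t$. We claim that for every ball $B$,
$$\int_B\rho|F[\rho]|\le C\Lambda^{\gamma/d}.\tag{12}$$

Write $F[\rho]=F_0+G*\rho$ with $G=\mathbf 1_{B_R}\nabla K$. Then $F_0$ is bounded in $L^{\gamma'}_{\rm loc}$, so $\int_B\rho|F_0|\le C$. Define $s\le2$ by $2/s=2-1/q$. Young's inequality gives
$$\int_B\rho|G*\rho|\le C\|\rho\|^2_{L^s(B+B_R)}.\tag{13}$$
If $s\le\gamma$, this proves (12). Suppose that $\gamma<s\le2$. By (K1), $1/s>1/\gamma-1/(2d)$. Hence
$$2-2\gamma/s<\gamma/d,\qquad s(1-1/d)<\gamma.\tag{14}$$

Call an exponent $a\ge\gamma$ *good* if $\int_B\rho^a\le C\Lambda^{a-\gamma}$ for every ball $B$. The exponent $\gamma$ is good. Suppose that $a<s$ is good. For $\ell\ge1$, the set $A=\{\rho\ge\ell\Lambda\}\cap2B$ satisfies $|A|\le C\Lambda^{-\gamma}\ell^{-a}$. By the inequalities of Young and Hölder, and by (14),
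$$\ell\Lambda\int_A|G*\rho|\le C\ell\Lambda\cdot\Lambda^{1-\gamma/a}|A|^{2/s-1/a}\le C\Lambda^{2-2\gamma/s}\ell^{2-2a/s}\le C\Lambda^{\gamma/d}\ell^{2-2a/s}.$$
Take a cutoff $\phi\in C_c^\infty(2B;[0,1])$ equal to $1$ on $B$, and set
$$u=\phi\,\big(\min\{\rho,2\ell\Lambda\}^\gamma-\min\{\rho,\ell\Lambda\}^\gamma\big).$$
By (11), $\|\nabla u\|_1\le C\Lambda^{\gamma/d}\ell^{2-2a/s}$. Since $u$ vanishes outside $A$, Sobolev's inequality gives $\|u\|_1\le C|A|^{1/d}\|\nabla u\|_1$. Therefore
$$|\{\rho\ge2\ell\Lambda\}\cap B|\le C\Lambda^{-\gamma}\ell^{-a^*},\qquad a^*=\gamma-2+\frac{2a}s+\frac ad.$$
So every exponent in $[\gamma,a^*)$ is good.

By (14), the affine function $a^*-a$ is positive at $a=\gamma$ and at $a=s$. Hence $s$ is good after finitely many steps. Now (13) and (14) give (12).

Since $\|j_t\|_1^2\le\int|j_t|^2/\rho_t$, estimate (12) shows that $\rho F[\rho]\in L^2_tL^1_{\rm loc}$. Letting $k\to\infty$ in (11) gives
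$$j=-\nabla\rho^\gamma-\rho F[\rho].$$
The continuity equation passes to the limit and becomes (2).

Finally,
$$\mathcal F(\rho_t^\varepsilon)+\frac12\int_0^t\!\!\int\frac{|j^\varepsilon|^2}{\rho^\varepsilon}\le\mathcal E(f_0^\varepsilon)$$
holds for a.e. $t$ by Lemma 4(a), and for all $t$ by Lemma 6 and the lower semicontinuity of $\mathcal U+\mathcal V$. Both terms are lower semicontinuous along our sequence. This proves (c). ∎

## 4. Proof of Theorem 2

Fix $\varepsilon$ and put $\tau=\varepsilon^2$, $\rho=\rho^\varepsilon$ and $\Pi=\int v\otimes v\,f\,dv$. In this section $C$ depends only on $d$ and $\gamma$.

By (S), $F$ is locally bounded and $(1+|x|)\rho|F|\in L^\infty_tL^1_x$. So a renormalized solution is also a weak one. Testing (1) with $v\chi(v/U)$ for a cutoff $\chi$ and letting $U\to\infty$ gives
$$\tau\partial_tj+j+\nabla\cdot\Pi+\rho F=0.\tag{15}$$

### 4.1 A second-order variational inequality

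**Proposition 7.** Let $\sigma\in\mathcal P_2$ with $\mathcal F(\sigma)<\infty$, and let $g(t)=\frac12W_2^2(\rho_t,\sigma)$. Then, in distributions on $(0,T)$,
$$\tau g''+g'+\lambda g\le\mathcal F(\sigma)-\mathcal F(\rho_t)+C\,\mathcal D(t).\tag{16}$$

The error is linear in $\mathcal D$, although Lemma 4 only bounds $\Pi-\rho^\gamma I$ by a quantity of order $\sqrt D$. This is what gives the sharp rate.

*Proof.* The normalized restrictions of $\sigma$ to large balls converge to $\sigma$ in $W_2$ and in energy. So we may assume that $\sigma$ is supported in a ball $B_{R_0}$.

For a density $\varrho\in\mathcal P_2$, let $\mathsf T_\varrho$ be the Brenier map from $\varrho$ to $\sigma$. It is the gradient of a convex $R_0$-Lipschitz function on $\mathbb R^d$. Put $\mathcal C(\varrho)=\int x\cdot\mathsf T_\varrho\,\varrho$. This is the maximum of $\int x\cdot y$ over all couplings of $\varrho$ and $\sigma$, and it is $W_2$-continuous.

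If $\varrho_k\to\varrho$ in $L^1$, then $\mathsf T_{\varrho_k}\to\mathsf T_\varrho$ in $\varrho$-measure. Indeed, along subsequences the normalized potentials converge locally uniformly and their gradients converge a.e. The limit pushes $\varrho$ to $\sigma$, so it equals $\mathsf T_\varrho$ by uniqueness.

*Step 1: mollification.* A tilde denotes convolution in $(t,x)$ with a probability kernel $\omega_\delta(t)\vartheta_\delta(x)$ at scale $\delta$. Here $\omega\in C_c^\infty(-1,1)$, and $\vartheta$ is a multiple of $e^{-\sqrt{1+|x|^2}}$, so that $|\nabla\vartheta|\le\vartheta$. We work on $\delta<t<T-\delta$, where $\tilde\rho$ is smooth and positive. Put
$$u=\tilde j/\tilde\rho,\qquad a=\partial_tu+u\cdot\nabla u,\qquad\Sigma=\tilde\Pi-\tau\tilde\rho\,u\otimes u=\int(v-\varepsilon u)^{\otimes2}\tilde f\,dv\ge0.$$
By (15),
$$\tilde\rho\,(\tau a+u)=-\nabla\cdot\Sigma-\widetilde{\rho F}.\tag{17}$$
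The Cauchy–Schwarz inequality gives $|\nabla(\tilde j\otimes\tilde j/\tilde\rho)|\le C_\delta\,\widetilde{|j|^2/\rho}$. Hence $\Sigma(t)\in W^{1,1}$. Also $\tilde\rho u$ and $\tilde\rho a$ are dominated by the integrable function $C_\delta\,\vartheta_\delta*\int_0^T(|j|+|j|^2/\rho)\,dt$. So they are continuous in $t$ with values in $L^1$.

Let $\hat D=\int H(\tilde f)\,dv-h(\tilde\rho)$ and $P=\tilde\rho^{\,\gamma}$. Lemma 4, applied to $\tilde f$, gives
$$|\Sigma-PI|\le C\big(\hat D+\sqrt{P\hat D}\big),\qquad\operatorname{tr}\tilde\Pi-\operatorname{tr}\Sigma\le2\hat D.\tag{18}$$
By Jensen's inequality, $\int\hat D\,dx\le\mathcal D_\delta:=\omega_\delta*\mathcal H(f)-\mathcal U(\tilde\rho)$.

*Step 2: a matrix inequality.* For every symmetric positive definite matrix $A$,
$$\operatorname{tr}\Sigma-\Sigma:A\le h(\tilde\rho)\big((\det A)^{1-\gamma}-1\big)+C\hat D.\tag{19}$$
To prove this, fix a small $\kappa_0=\kappa_0(d,\gamma)>0$. If $\hat D\ge\kappa_0P$, then (19) follows from $\Sigma:A\ge0$ and $\operatorname{tr}\Sigma+h(\tilde\rho)\le C\hat D$.

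Otherwise, use an orthonormal basis in which $A$ is diagonal with entries $A_i$, and put $y_i=\Sigma_{ii}/P$. By (18), $|y_i-1|\le C(\hat D/P)^{1/2}\le1/2$. Maximizing over $A_i$ gives
$$y_i(1-A_i)+\log A_i\le y_i-1-\log y_i\le C\hat D/P.$$
Multiply by $P$, sum over $i$, and use $-P\log\det A\le h(\tilde\rho)((\det A)^{1-\gamma}-1)$. This proves (19).

*Step 3: a lower barrier.* Fix $t_0$ and let $\mathsf T=\mathsf T_{\tilde\rho_{t_0}}$. Let $X_t$ be the flow of $u$ with $X_{t_0}=\mathrm{id}$. The field $u$ is smooth and $\tilde\rho u$ is integrable. By [AGS, Proposition 8.1.8], the flow exists for a.e. starting point and pushes $\tilde\rho_{t_0}$ to $\tilde\rho_t$. Thus
$$y(t):=\int X_t\cdot\mathsf T\,\tilde\rho_{t_0}\le\mathcal C(\tilde\rho_t),\qquad\text{with equality at }t_0.$$
The functions $\dot X_t=u(t,X_t)$ and $\ddot X_t=a(t,X_t)$ are pointwise continuous in $t$. Their $L^1(\tilde\rho_{t_0})$ norms are continuous by Step 1. So they are continuous in $L^1(\tilde\rho_{t_0})$, and $y\in C^2$.

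The derivative of $\mathsf T$ is a nonnegative matrix-valued measure. Let $A$ be its absolutely continuous part. Since $\Sigma\ge0$ is smooth and in $W^{1,1}$, and $\mathsf T$ is bounded,
$$-\int\mathsf T\cdot(\nabla\cdot\Sigma)\ge\int\Sigma:A.$$
McCann's change of variables theorem [Mc, Theorem 4.4] gives $A>0$ a.e. and $\mathcal U(\sigma)=\int h(\tilde\rho_{t_0})(\det A)^{1-\gamma}$. By (17), (18) and (19), we obtain $(\tau y''+y')(t_0)\ge\Gamma(t_0)$, where
$$\Gamma(t)=\int\operatorname{tr}\tilde\Pi+\mathcal U(\tilde\rho_t)-\mathcal U(\sigma)-\int\mathsf T_{\tilde\rho_t}\cdot\widetilde{\rho F}-C\mathcal D_\delta(t).$$
The function $\Gamma$ is continuous, by the stability of Brenier maps.

Let $z$ solve $\tau z''+z'=\Gamma$. In the variable $\xi=e^{-t/\tau}$, the operator $\tau\partial_t^2+\partial_t$ becomes $\tau^{-1}\xi^2\partial_\xi^2$. At every point, the continuous function $\mathcal C(\tilde\rho_t)-z$ is touched from below by a $C^2$ function whose second $\xi$-derivative is nonnegative there. It is therefore convex in $\xi$. Hence
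$$(\tau\partial_t^2+\partial_t)\,\mathcal C(\tilde\rho_t)\ge\Gamma\quad\text{in distributions.}$$

*Step 4: the limit $\delta\to0$.* Locally in time, $W_2(\tilde\rho_t,\rho_t)\to0$ uniformly, $\tilde\rho\to\rho$ in $L^1\cap L^\gamma$, and $\widetilde{\rho F}\to\rho F$ in $L^1$. So $\mathcal D_\delta\to\mathcal D$ in $L^1_{\rm loc}$. Using the stability of Brenier maps again,
$$(\tau\partial_t^2+\partial_t)\,\mathcal C(\rho_t)\ge\int\operatorname{tr}\Pi+\mathcal U(\rho_t)-\mathcal U(\sigma)-\int\mathsf T_{\rho_t}\cdot F\rho_t-C\mathcal D.$$
On the other hand, (15) and the continuity equation give
$$(\tau\partial_t^2+\partial_t)\,\frac12\int|x|^2\rho_t=\int\operatorname{tr}\Pi-\int x\cdot F\rho_t.$$
Subtracting,
$$\tau g''+g'\le\mathcal U(\sigma)-\mathcal U(\rho_t)+\int(\mathsf T_{\rho_t}-x)\cdot F\rho_t+C\mathcal D.$$

Put $\Theta(x)=\mathsf T_{\rho_t}(x)-x$. Semiconvexity and the evenness of $K$ give
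$$\mathcal V(\sigma)-\mathcal V(\rho_t)\ge\int\Theta\cdot\nabla V\rho_t+\lambda_Vg,$$
$$\mathcal W(\sigma)-\mathcal W(\rho_t)\ge\int\Theta\cdot(\nabla K*\rho_t)\rho_t+\frac{\lambda_K}4\iint|\Theta(x)-\Theta(x')|^2\rho_t(x)\rho_t(x').$$
The double integral lies in $[0,4g]$. This proves (16). ∎

### 4.2 Doubling the time variable

Since $S_t$ is $e^{-\lambda t}$-Lipschitz, it suffices to treat $\varrho_0=\rho_0$. Put
$$\varrho_s=S_s\rho_0,\qquad E=\mathcal E(f_0)>0,\qquad\kappa=\varepsilon\sqrt E,\qquad\Delta(t)=W_2(\rho_t,\varrho_t).$$
The energy inequality gives $\mathcal D\le E$ and $\int_0^T\mathcal D\le\kappa^2$. By (6) and the energy identity for $\varrho$,
$$W_2(\rho_t,\rho_{t'})\le\sqrt{2E/\tau}\,|t-t'|,\qquad W_2^2(\varrho_s,\varrho_t)\le E|s-t|.\tag{20}$$

Define two probability densities, both zero for $z<0$, by
$$w(z)=\frac{z^2}{2\tau^3}e^{-z/\tau},\qquad\bar w(z)=w(z)+\tau w'(z)=\frac z{\tau^2}e^{-z/\tau}.$$
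Let $g(t,s)=\frac12W_2^2(\rho_t,\varrho_s)$, and put
$$G(t)=\int w(s-t)g(t,s)\,ds,\qquad\bar G(t)=\int\bar w(s-t)g(t,s)\,ds.$$

Take $0\le\zeta\in C_c^\infty(0,T)$. Test (16), with $\sigma=\varrho_s$, against $\zeta(t)w(s-t)$. Test (4), with $\sigma=\rho_t$, against $\zeta(t)\bar w(s-t)$. These tests are admissible because $w\in C^{1,1}$, $\bar w$ is Lipschitz, both decay exponentially, and $g$ grows at most linearly in $s$.

Integrate in both variables and add. The terms $\pm\zeta\,(w'+\tau w'')\,g$ cancel, and so do the terms containing $\mathcal F(\rho_t)$. What remains is
$$\int\Big(\tau\zeta''G-\zeta'(2\bar G-G)+\lambda\zeta(G+\bar G)\Big)dt\le\int\zeta\Big(C\mathcal D-\tau\int w'(s-t)\mathcal F(\varrho_s)\,ds\Big)dt.$$
Since $\mathcal F(\varrho_s)$ is nonincreasing, $\int w'(s-t)\mathcal F(\varrho_s)\,ds\ge0$. So $Y=\tau G'+2\bar G-G$ satisfies
$$Y'+\lambda(G+\bar G)\le C\mathcal D.\tag{21}$$

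By (20), for $s\ge t$,
$$|g(t,s)-\tfrac12\Delta^2|\le\Delta\sqrt{E(s-t)}+\tfrac12E(s-t),\qquad\tau|\partial_tg|\le\sqrt2\,\kappa\big(\Delta+\sqrt{E(s-t)}\big).$$
Moreover $\tau G'=\tau\int w\,\partial_tg\,ds+G-\bar G$. It follows that each of $G$, $\bar G$ and $Y$ differs from $\Delta^2/2$ by at most $C\kappa(\Delta+\kappa)$, for a.e. $t$.

Put $Z=2Y+C_1\kappa^2$ with $C_1=C_1(d,\gamma)$ large. Then $Z\ge\kappa^2$ and $|\sqrt Z-\Delta|\le C\kappa$. By (21),
$$Z'\le-2\lambda Z+C|\lambda|\kappa\sqrt Z+C\mathcal D.$$
Thus $Z$ has bounded variation, and the singular part of $Z'$ is nonpositive. The chain rule gives
$$(\sqrt Z)'\le-\lambda\sqrt Z+C|\lambda|\kappa+C\mathcal D/\kappa.$$
Since $\Delta(0)=0$, we have $\sqrt{Z(0+)}\le C\kappa$. Also $\int_0^T\mathcal D/\kappa\le\kappa$ and $|\lambda|\int_0^te^{-\lambda s}ds\le e^{\lambda^-t}$. Grönwall's lemma gives $\Delta(t)\le C\kappa e^{\lambda^-t}$, which is the stated estimate.

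### 4.3 Optimality

Take $V=K=0$ and $f_0(x,v)=M[\rho_0(x)](v-u_0)$ with a constant vector $u_0$. Then $E=\mathcal U(\rho_0)+|u_0|^2/2$. Integrating (15) in $x$ gives $\int j_t=\varepsilon^{-1}u_0e^{-t/\tau}$. So the barycentre of $\rho_t$ moves by $\varepsilon u_0(1-e^{-t/\tau})$. The porous medium flow preserves the barycentre. Hence
$$W_2(\rho_t,S_t\rho_0)\ge\varepsilon|u_0|\,(1-e^{-t/\varepsilon^2}).$$
If $|u_0|^2\ge2\,\mathcal U(\rho_0)$ and $t\ge\varepsilon^2$, the right side is at least $\frac12\varepsilon\sqrt E$. ∎

## 5. Proof of Theorem 3

Here $\varepsilon$ is fixed and $\tau=\varepsilon^2$. The scheme, a fixed point followed by approximation, is that of [CKT, §6].

### Smooth potentials

Suppose first that $V$ and $K$ are smooth with bounded first and second derivatives. Given a narrowly continuous curve $\mu$ of probability measures, let $\Phi_{s,t}$ be the flow of $\varepsilon^{-1}(v,-F[\mu])$ from time $t$ to time $s$. It preserves Lebesgue measure. Consider
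$$f_t=e^{-t/\tau}f_0\circ\Phi_{0,t}+\int_0^t\tau^{-1}e^{-(t-s)/\tau}M[\rho_s]\circ\Phi_{s,t}\,ds,\qquad\rho=\int f\,dv.\tag{22}$$
By (5), the right side is a contraction, with constant $1-e^{-T/\tau}$, on curves of probability densities in $C([0,T];L^1)$.

The force is bounded independently of $\mu$. By Jensen's inequality, the Picard iterates starting from $f_0$ satisfy $\mathcal H_{i+1}(t)\le C(1+\int_0^t\mathcal H_i)$. By Fatou's lemma, the fixed point satisfies $\mathcal H(f_t)\le C$, with $C$ independent of $\mu$. Its density solves the continuity equation, so it is $W_2$-Lipschitz with a constant $L$ independent of $\mu$.

The $L$-Lipschitz curves in $(\mathcal P_2,W_2)$ starting from $\rho_0$ form a convex set, which is compact for the uniform $W_1$ distance. If $\mu$ converges in this set, the flows converge locally uniformly. Composition with them then converges strongly on $L^1$, so the fixed points of the uniform contractions (22) converge. Schauder's theorem gives a curve with $\mu=\rho$.

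Along almost every characteristic, $\tau\dot f=M[\rho]-f$. This gives (3) in both senses. By convexity it also gives $\tau\frac d{dt}\Psi(f)\le\Psi(M[\rho])-\Psi(f)$ along characteristics. For $n=0$ this last statement is trivial, because (22) gives $f\le c$. Finally,
$$\frac d{dt}\iint\frac{|v|^2}2f=-\int F\cdot j+\frac1\tau\iint\frac{|v|^2}2Q,\qquad\frac d{dt}(\mathcal V+\mathcal W)=\int F\cdot j.$$
Adding these relations proves the energy inequality.

### General potentials

Choose $V_k\in C_c^\infty$ with $0\le V_k\le V+1$, such that $V_k\to V$ pointwise and $\nabla V_k\to\nabla V$ a.e. and locally boundedly. Let $K_k=\vartheta_k*\vartheta_k*K$, where $\vartheta_k$ is an even standard mollifier. The interaction energy of $K_k$ is $\mathcal W(\vartheta_k*\rho)$. So (K2) holds uniformly in $k$, and $\mathcal E_k(f_0)\to\mathcal E(f_0)$ by Lemma 6.

Steps 1 and 2 of §3 apply to the corresponding solutions $f^k$, which are renormalized. Along a subsequence:

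- $f^k\rightharpoonup f$ weakly in $L^1$, with $f^k$ bounded in $L^p$ and with bounded second moments;
- $\rho^k\to\rho=\int f\,dv$ in $L^1$, a.e., and narrowly at each time;
- $M[\rho^k]\to M[\rho]$ in $L^1$, by (5);
- $F_k[\rho^k]\to F[\rho]$ in $L^a_{\rm loc}$ for all $a<r$.

The continuity equation passes to the limit. If $r>p'$, so does the weak form of (1).

Integrate the energy inequality for $f^k$ against a test function $\zeta(t)\ge0$. The term $\mathcal H$ is weakly lower semicontinuous, the potential term is handled by Fatou's lemma, and the interaction term converges by Lemma 6.

For the dissipation, use Egorov's theorem to exhaust $(0,T)\times\mathbb R^d$ by sets of finite measure on which $h(\rho^k)\to h(\rho)$ uniformly. On each such set the weighted integral of $D$ is lower semicontinuous. Since $D\ge0$, the same holds on the whole domain. This proves the energy inequality for $f$.

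It remains to treat the case $F[\rho]\in L^1_tW^{1,1}_{\rm loc}$. Let $\beta_L$ be the bounded truncations of §3, with $L\in\mathbb N$. Along a diagonal subsequence, let $g_L$ and $Q_L$ be the weak $L^1$ limits of $\beta_L(f^k)$ and $\beta_L'(f^k)Q^k$. Then $g_L$ is bounded and
$$\varepsilon\partial_tg_L+v\cdot\nabla_xg_L-\nabla_v\cdot(F[\rho]g_L)=\varepsilon^{-1}Q_L,\qquad g_L(0)=\beta_L(f_0).$$
By the commutator lemma of DiPerna and Lions [DL, §II], bounded solutions of a transport equation with a divergence-free $L^1_tW^{1,1}_{\rm loc}$ field and an integrable source are renormalized. By equi-integrability of $f^k$ and $Q^k$, we have $g_L\to f$ and $Q_L\to M[\rho]-f$ strongly in $L^1$ as $L\to\infty$. Passing to the limit in the equation for $\beta(g_L)$ gives (3) for every admissible $\beta$. ∎
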